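# A one-page proof of the Bogdan–Dziubański–Szczypkowski criterion for sharp Gaussian estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Dziubański and Szczypkowski proved that the supremum of the Brownian bridge potentials of a function $V$ is comparable with the supremum of explicit anisotropic Newton-type potentials of $V$. We give a one-page proof with explicit constants. It uses Fatou's lemma, one change of variables and a difference of squares, and it needs no special functions or imported estimates. We deduce the characterization of sharp Gaussian bounds for $\Delta+V$ with $V\le 0$. We also shorten the negative answer to the question of Liskevich and Semenov by means of an explicit superharmonic function.

## 1. The theorem and earlier proofs

Let $d\ge3$ and $g_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$. For a Borel function $V:\mathbb R^d\to[-\infty,\infty]$ put

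$$
S(V,t,x,y)=\int_0^t\!\int_{\mathbb R^d}\frac{g_s(z-x)\,g_{t-s}(y-z)}{g_t(y-x)}\,|V(z)|\,dz\,ds. \tag{1}
$$

For $z\neq0$ and $w\in\mathbb R^d$ put

$$
K(z,w)=\frac{(1+|z||w|)^{(d-3)/2}}{|z|^{d-2}}\;e^{-(|z||w|-z\cdot w)/2}.
$$

The two quantities to be compared, both with values in $[0,\infty]$, are

$$
\|S(V)\|_\infty=\sup_{t>0,\ x,y\in\mathbb R^d}S(V,t,x,y),\qquad
\|K(V)\|_\infty=\sup_{x,w\in\mathbb R^d}\int_{\mathbb R^d}K(z,w)\,|V(x+z)|\,dz .
$$

The following is the main theorem of [1] (Theorem 1.4 there), with explicit constants added.

**Theorem 1.** *For every $d\ge3$ and every Borel function $V$,*

$$
m\,\|K(V)\|_\infty\;\le\;\|S(V)\|_\infty\;\le\;2^{1+d/2}M\,\|K(V)\|_\infty ,
$$

*where*

$$
m=\frac{2}{(4\pi)^{d/2}}\int_1^\infty e^{-u^2}\,du,\qquad
M=\frac{2}{(4\pi)^{d/2}}\int_{-\infty}^{\infty}(1+u^2)^{(d-3)/2}e^{-u^2/4}\,du .
$$

### Earlier proofs

I know of three proofs.

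- The shortest is in [1]. It imports two lemmas of Zhang [7, Lemmas 3.1 and 3.2], which compare $S$ with an auxiliary functional $N$. Two further lemmas pass from $N$ to a resolvent norm $e_*(V,0)$ used by Liskevich and Semenov [5] and by Milman and Semenov [6]. The resolvent kernel is then written as a modified Bessel function and estimated separately for small and large arguments. This last part uses three formulas from the Gradshteyn–Ryzhik tables.
- The earlier preprint [2] makes the same reduction through Zhang's lemmas. It replaces the tables by an appendix on an inverse Gaussian integral. The appendix needs two more lemmas and three successive substitutions, the last inverted by solving a quadratic equation.
- Jakubowski and Szczypkowski [4, Theorem 5] prove a version on bounded time intervals and recover the theorem as a limit. They use both Zhang's lemmas and the Bessel estimate.

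### What is new

The contribution is a simpler proof, given in full in Section 2. It keeps the intermediate quantity $e_*(V,0)$, called $R$ below. It also keeps the classical formula for the bridge density and Zhang's splitting of the time interval at $t/2$ [7]. Two observations replace everything else.

1. **The lower bound for $S$ needs no estimate.** As is well known, a bridge from $x$ to $x+tw$ becomes a Brownian motion with drift $w$ as $t\to\infty$. Fatou's lemma therefore gives $R\le\|S(V)\|_\infty$, with constant $1$. The functional $N$ is never introduced.
2. **The drift kernel need not be evaluated.** After the substitution that computes the Newtonian kernel, its exponent factors as a difference of squares. Both bounds can then be read off from the integrand, for all $z$ and $w$ at once.

Section 3 deduces the heat kernel criterion. Section 4 gives a new verification of the counterexample in [1]. There, one computation of a Laplacian replaces a rearrangement inequality and three integral estimates. Neither section is needed for Theorem 1.

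## 2. Proof of Theorem 1

All integrands in this section are nonnegative, so the order of integration is immaterial. Put

$$
J(z,w)=\int_0^\infty g_s(z-sw)\,ds,\qquad R=\sup_{x,w\in\mathbb R^d}\int_{\mathbb R^d}J(z,w)\,|V(x+z)|\,dz .
$$

**Step 1: $R\le\|S(V)\|_\infty\le2^{1+d/2}R$.**

Write $y=x+tw$. Expanding the squares gives, for $0<s<t$,

$$
\frac{|z|^2}{s}+\frac{|tw-z|^2}{t-s}-\frac{|tw|^2}{t}=\frac{|z-sw|^2}{s(1-s/t)} .
$$

Hence, after replacing $z$ by $x+z$ in (1),

$$
S(V,t,x,x+tw)=\int_0^t\!\int_{\mathbb R^d}g_{s(1-s/t)}(z-sw)\,|V(x+z)|\,dz\,ds. \tag{2}
$$

Let $t\to\infty$ with $x$ and $w$ fixed. Since $g_{s(1-s/t)}\to g_s$ pointwise, Fatou's lemma gives $R\le\|S(V)\|_\infty$.

If $s\le t/2$, then $s/2\le s(1-s/t)\le s$, so $g_{s(1-s/t)}\le2^{d/2}g_s$. Thus the part of (2) with $s\le t/2$ is at most $2^{d/2}R$. The same bound holds for the part with $s\ge t/2$, because the substitution $s\mapsto t-s$ in (1) merely exchanges $x$ and $y$.

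**Step 2: $mK(z,w)\le J(z,w)\le MK(z,w)$ for all $z\ne0$ and all $w$.**

Put $b=\sqrt{|z||w|}$ and substitute $s=|z|^2/v^2$ with $v>0$. Then $s^{-d/2}\,|ds|=2|z|^{2-d}v^{d-3}\,dv$, and

$$
\frac{|z-sw|^2}{s}=v^2-2z\cdot w+\frac{b^4}{v^2}=\Big(v-\frac{b^2}{v}\Big)^2+2\big(|z||w|-z\cdot w\big).
$$

Since $v-b^2/v=(v-b)(1+b/v)$, we obtain

$$
\frac{J(z,w)}{K(z,w)}=\frac{2}{(4\pi)^{d/2}}\int_0^\infty\Big(\frac{v^2}{1+b^2}\Big)^{(d-3)/2}\exp\Big(-\frac{(v-b)^2(1+b/v)^2}{4}\Big)\,dv .
$$

Write $v=b+u$.

- For every $v>0$ we have $1+b/v\ge1$ and, by Cauchy–Schwarz, $v^2\le(1+b^2)(1+u^2)$. So the integrand is at most $(1+u^2)^{(d-3)/2}e^{-u^2/4}$, and $J/K\le M$.
- For $u\ge1$ we have $1+b/v\le2$ and $v^2\ge1+b^2$. So there the integrand is at least $e^{-u^2}$, and $J/K\ge m$.

Step 2 gives $m\|K(V)\|_\infty\le R\le M\|K(V)\|_\infty$. Together with Step 1 this proves the theorem. ∎

*Remark.* Step 1 is valid in every dimension. For $d\le2$ we have $J(z,0)=\infty$, so $\|S(V)\|_\infty=\infty$ unless $V=0$ almost everywhere. This is why the theorem, here and in [1], concerns $d\ge3$.

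## 3. The heat kernel criterion

As in [1], a *heat kernel* of $\Delta+V$ is a nonnegative Borel solution $G$ of the Duhamel equation

$$
G(t,x,y)=g_t(y-x)+\int_0^t\!\int_{\mathbb R^d}G(s,x,z)\,V(z)\,g_{t-s}(y-z)\,dz\,ds. \tag{3}
$$

It has *sharp Gaussian bounds* if $G(t,x,y)/g_t(y-x)$ lies between two positive constants for all $t>0$ and $x,y\in\mathbb R^d$.

**Corollary 2** (cf. [1, Corollary 1.5]). *Let $d\ge3$ and $V\le0$. If a heat kernel of $\Delta+V$ has sharp Gaussian bounds, then $\|K(V)\|_\infty<\infty$. Conversely, if $\|K(V)\|_\infty<\infty$, then there is exactly one heat kernel, and*

$$
\exp\big(-2^{1+d/2}M\,\|K(V)\|_\infty\big)\le\frac{G(t,x,y)}{g_t(y-x)}\le1 .
$$

The deduction is the standard one by the Feynman–Kac formula and Jensen's inequality (see [3] and [7]). We include it for completeness.

*Proof.* Suppose $G(t,x,y)\ge c\,g_t(y-x)$ with $c>0$. Dividing (3) by $g_t(y-x)$ gives $0\le1-c\,S(V,t,x,y)$. So $\|K(V)\|_\infty<\infty$ by Theorem 1.

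Conversely, suppose $\|K(V)\|_\infty<\infty$, so that $L=\|S(V)\|_\infty$ is finite. Fix $x$. Let $\mathbb E_{t,y}$ denote expectation for the Brownian bridge $Z$ associated with $g$, running from $x$ at time $0$ to $y$ at time $t$. Put $A_s=\int_0^s|V(Z_r)|\,dr$. Then $\mathbb E_{t,y}A_t=S(V,t,x,y)\le L$, so $A_t<\infty$ almost surely.

In terms of $h(t,y)=G(t,x,y)/g_t(y-x)$, equation (3) reads

$$
h(t,y)=1-\mathbb E_{t,y}\int_0^t h(s,Z_s)\,dA_s. \tag{4}
$$

We use the Markov property in this form: given $(Z_r)_{s\le r\le t}$, the path on $[0,s]$ is a bridge from $x$ to $Z_s$.

*Existence and bounds.* Take expectations in $e^{-A_t}=1-\int_0^te^{-A_s}\,dA_s$. The Markov property shows that $h(t,y)=\mathbb E_{t,y}e^{-A_t}$ solves (4). Clearly $h\le 1$, and Jensen's inequality gives $h\ge e^{-L}$. Theorem 1 bounds $L$ as required.

*Uniqueness.* Nonnegative solutions of (4) are at most $1$. So the difference $k$ of two of them satisfies $|k|\le1$ and $k(t,y)=-\mathbb E_{t,y}Y_t$, where $Y_s=\int_0^sk(r,Z_r)\,dA_r$. Differentiating $e^{A_s}Y_s$ gives

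$$
Y_t=\int_0^te^{-(A_t-A_s)}\big(k(s,Z_s)+Y_s\big)\,|V(Z_s)|\,ds .
$$

By the Markov property and the equation for $k$, the integrand has conditional mean zero given $(Z_r)_{s\le r\le t}$. Fubini's theorem applies because, again by the Markov property, $\mathbb E_{t,y}\int_0^t(1+A_s)\,dA_s\le L+L^2$. Hence $k(t,y)=-\mathbb E_{t,y}Y_t=0$. ∎

## 4. The question of Liskevich and Semenov

For $V\le0$, the supremum of the Newtonian potential of $|V|$ is

$$
\|\Delta^{-1}V\|_\infty=\sup_{x\in\mathbb R^d}\int_0^\infty(g_s*|V|)(x)\,ds .
$$

Liskevich and Semenov [5, p. 602] asked whether, for $d\ge4$, sharp Gaussian bounds follow from a bound on this quantity without the additional assumption $V\in L^{d/2}$. By Corollary 2, the following example from [1, Proposition 1.6] shows that they do not. The new part of the proof is the bound on the Newtonian potential. The other two parts follow [1].

**Proposition 3.** *Let $d\ge4$, write $z=(z_1,z')\in\mathbb R\times\mathbb R^{d-1}$, and put*

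$$
P=\{z:\ z_1>4,\ |z'|^2\le z_1\},\qquad V(z)=-z_1^{-1}\,\mathbf 1_P(z).
$$

*Then $\|\Delta^{-1}V\|_\infty\le5$ and $\|K(V)\|_\infty=\infty$. There is also a compactly supported $W\le0$ with these two properties.*

*Proof. The Newtonian potential is bounded.* We smooth the classical parabolic coordinate $|z|-z_1$. Put

$$
p=\sqrt{1+|z|^2},\qquad \xi=p-z_1>0,\qquad f=(1+\xi)^{-1/2}.
$$

Then $0<f<1$, and $f$ is smooth with bounded derivatives. From $\nabla\xi=z/p-e_1$ and $d\ge4$ we get

$$
|\nabla\xi|^2\le2-\frac{2z_1}{p}=\frac{2\xi}{p},\qquad
\Delta\xi=\frac dp-\frac{|z|^2}{p^3}\ge\frac3p .
$$

Therefore

$$
-\Delta f=\frac{2(1+\xi)\Delta\xi-3|\nabla\xi|^2}{4(1+\xi)^{5/2}}\ge\frac{3}{2p\,(1+\xi)^{5/2}}>0 .
$$

On $P$ we have $p^2\le1+z_1+z_1^2\le(1+z_1)^2$, so $\xi\le1$ and $p\le5z_1/4$. There $-\Delta f\ge3/(10\sqrt2\,z_1)\ge1/(5z_1)$. Thus $|V|\le-5\Delta f$ on all of $\mathbb R^d$, and for every $T>0$,

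$$
\int_0^Tg_s*|V|\,ds\le-5\int_0^T\partial_s(g_s*f)\,ds=5(f-g_T*f)\le5 .
$$

*The $K$-potential is infinite.* On $P$ we have $|z|\le p\le z_1+1\le2z_1$, so

$$
K(z,e_1)\ge e^{-1/2}|z|^{-(d-1)/2}\ge e^{-1/2}(2z_1)^{-(d-1)/2}.
$$

The cross-section of $P$ at $z_1$ has volume proportional to $z_1^{(d-1)/2}$. Hence, for some $c>0$,

$$
\int_{\mathbb R^d} K(z,e_1)\,|V(z)|\,dz\ge c\int_4^\infty\frac{dz_1}{z_1}=\infty .
$$

*Compact support.* For $r>0$ let $V_r(z)=r^2V(rz)\mathbf 1_{\{|z|<1\}}$. By scaling, $\|\Delta^{-1}V_r\|_\infty\le5$. Since $K(z,re_1)=r^{d-2}K(rz,e_1)$,

$$
\|K(V_r)\|_\infty\ge\int_{|z|<r}K(z,e_1)\,|V(z)|\,dz\longrightarrow\infty\qquad(r\to\infty).
$$

Choose $r_n$ with $\|K(V_{r_n})\|_\infty\ge4^n$, and put $W=\sum_{n\ge1}2^{-n}V_{r_n}$. Then $W\le0$ vanishes outside the unit ball, and $\|\Delta^{-1}W\|_\infty\le5$. In particular $W$ is finite almost everywhere. Finally, $\|K(W)\|_\infty\ge2^n$ for every $n$. ∎
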